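# No local integrals of motion and polynomial-time thermalization in disordered waveguide QED

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-level atoms placed at random along a one-dimensional waveguide have been predicted to form a many-body localized (MBL) phase below half excitation. Here, we examine this prediction analytically, in the Markovian spin model used to support it. We prove that two defining properties of MBL fail at every nonzero excitation density, for any strength of continuous position disorder. First, the bulk has no local integrals of motion. With high probability, every normalized operator with tails bounded by $r^{-\alpha}$, $\alpha>1$, evolves at a rate that grows at least as the square root of its distance from the open ends. This holds both for the Hermitian model and for atoms radiating into vacuum. Second, thermal light of any nonzero occupation, entering through the open ends, thermalizes every initial state in a time polynomial in the atom number. Such light realizes every density between zero and one half. Both results follow from a commutator that vanishes for harmonic emitters.

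## I. Introduction

Atoms coupled to a waveguide provide a simple setting in which multiple scattering, optical nonlinearity and radiative loss act together [1]. For one excitation, the effect of disorder is well understood. The modes are Anderson localized, and their typical decay rates fall exponentially with the atom number $N$ [2,3]. Much less is known at a finite density of excitations.

Fayard, Henriet, Asenjo-Garcia and Chang [2] proposed that localization survives as an MBL phase up to half excitation, for arbitrarily weak disorder. In their picture, the bulk carries local integrals of motion and becomes effectively closed as the boundaries recede. The evidence was a saturation argument and simulations of up to 30 atoms. There is also a reason for doubt. The localization length grows without bound with detuning, and similar growth has been argued to destabilize MBL in continuum models [4]. To our knowledge, no rigorous result has been available in either direction.

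Here, we prove that the model fails two standard criteria for MBL throughout the proposed phase. It has no quasi-local conserved operators in the bulk, and it relaxes in polynomial time when a reservoir is attached to its ends. Neither result uses perturbation theory or an assumption about the many-body spectrum. The second requires a nonzero reservoir temperature, however small.

Our approach builds on several earlier ideas. The Lie algebra of the waveguide jump operators was studied for ordered arrays in Ref. [5]. Addressing inhomogeneous spins through commutators of global fields is the principle of ensemble control [6]. Non-Abelian symmetries are known to obstruct MBL [7], and strictly local charges have been excluded in short-range chains by expansions in operator strings [8]. What we add are quantitative many-body estimates that apply at any density and allow for long tails.

Sections II and III introduce the model and its operator algebra, and Sec. IV states the two criteria. Section V rules out local integrals of motion, and Sec. VI bounds the thermalization time. Section VII discusses what remains open. Auxiliary estimates are proved in the Appendices.

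## II. Description of the system

We consider $N\ge2$ atoms at positions $z_1<\dots<z_N$, with lowering operators $\sigma_j$, populations $n_j=\sigma_j^\dagger\sigma_j$ and phases $\theta_j=k_{\rm 1D}z_j$. The phases are independent, and each $\theta_j$ modulo $\pi$ has a probability density bounded by a constant $K$. This includes the uniform position disorder of Ref. [2], at any nonzero width. We write $w_j=\sin^2\theta_j$.

As in Ref. [2], we treat a full waveguide, open at both ends, and a half waveguide, closed by a mirror at $z=0$. Eliminating the photons and neglecting retardation gives the couplings

$$
h_{jl}=-\frac{i\Gamma}{2}e^{i|\theta_j-\theta_l|}\quad\text{(full)},\qquad h_{jl}=-\Gamma e^{i\theta_>}\sin\theta_<\quad\text{(half)}. \tag{1}
$$

Here $\Gamma$ is the single-atom emission rate, and $\theta_>$ and $\theta_<$ are the larger and smaller of $\theta_j,\theta_l$. The Hermitian Hamiltonian is $H=\sum_{jl}({\rm Re}\,h_{jl})\sigma_j^\dagger\sigma_l$.

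The dissipative part factorizes as $-2\,{\rm Im}\,h_{jl}=\Gamma\sum_{\nu=1,2}g_{\nu j}g_{\nu l}$. In both geometries $g_{1j}=\sin\theta_j$. For the full waveguide $g_{2j}=\cos\theta_j$, and for the half waveguide $g_{2j}=\sin\theta_j$. We set $\kappa_j=g_{1j}^2+g_{2j}^2$, which equals $1$ or $2w_j$, respectively.

If the incoming modes carry broadband thermal light of occupation $\bar n$, the master equation is [9]

$$
\dot\varrho=-i[H,\varrho]+\Gamma\sum_\nu\Big((\bar n+1)\mathcal D[L_\nu]+\bar n\,\mathcal D[L_\nu^\dagger]\Big)\varrho,\qquad L_\nu=\sum_jg_{\nu j}\sigma_j, \tag{2}
$$

with $\mathcal D[c]\varrho=c\varrho c^\dagger-\frac12\{c^\dagger c,\varrho\}$. We distinguish three models:

- the *Hermitian* model, in which the dissipator is dropped;
- the *vacuum* model, $\bar n=0$;
- the *thermal* model, $\bar n>0$.

The first two are those simulated in Ref. [2]. In each case $\mathcal G$ denotes the Heisenberg generator, and $A(t)=e^{t\mathcal G}A$.

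## III. Operator dynamics at finite density

### A. A basis adapted to the density

Let $\varrho_p$ be the product state in which each atom is excited with probability $p\in(0,1)$. Put $q=1-p$, $m=q-p$ and $s=2\sqrt{pq}$, so that $m^2+s^2=1$. We measure operators with

$$
\langle A,B\rangle={\rm Tr}(\varrho_pA^\dagger B),\qquad \|A\|^2=\langle A,A\rangle,\qquad {\rm Var}\,A=\|A-\langle A\rangle\|^2,
$$

where $\langle A\rangle={\rm Tr}(\varrho_pA)$. This norm probes states of density $p$, and it never exceeds the operator norm $\|A\|_\infty$. A star denotes the adjoint of a superoperator in this inner product.

For one atom, an orthonormal basis is

$$
e_0=1,\qquad e_z=\frac{n-p}{\sqrt{pq}},\qquad e_-=\frac{\sigma}{\sqrt p},\qquad e_+=\frac{\sigma^\dagger}{\sqrt q}.
$$

Tensor products of these elements, which we call strings, form an orthonormal basis for the chain. The support of a string is the set of sites where it differs from $e_0$.

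Define $d_j=\sqrt q\,[\sigma_j,\cdot\,]$ and $\bar d_j=\sqrt p\,[\sigma_j^\dagger,\cdot\,]$. Direct calculation gives

$$
de_z=e_-,\qquad de_+=me_0-se_z,\qquad \bar de_z=-e_+,\qquad \bar de_-=-me_0+se_z, \tag{3}
$$

and the other basis elements are annihilated. Thus $d^*d$ projects onto the span of $e_z,e_+$, and $\bar d^*\bar d$ projects onto the span of $e_z,e_-$. Both $d$ and $\bar d$ have norm one, and

$$
\sum_j\big(\|d_jA\|^2+\|\bar d_jA\|^2\big)\ge{\rm Var}\,A. \tag{4}
$$

### B. The nonlinearity as a commutator

For a channel with real couplings $|g_j|\le1$, let

$$
D=\sum_jg_jd_j,\qquad \bar D=\sum_jg_j\bar d_j,\qquad Z=\sum_jg_j^2\,[n_j,\cdot\,].
$$

Since $[\sigma,\sigma^\dagger]=1-2n$, we have

$$
[D,\bar D]=-sZ. \tag{5}
$$

The map $Z$ is diagonal on strings. Its eigenvalues are $\sum_j\epsilon_jg_j^2$, where $\epsilon_j=\pm1$ for a factor $e_\pm$ and $\epsilon_j=0$ otherwise.

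Physically, $Z$ generates the Stark shifts of a standing wave. With position disorder these shifts all differ, so the collective field can tell the atoms apart. For harmonic emitters the commutator in Eq. (5) is zero.

We will use the following consequence of Eq. (5), proved in Appendix A.

**Lemma 1.** *Let $X$ and $A$ be supported on a common set of $M$ sites. Suppose that each string in $X$ is supported on at most $k\le M$ sites. Then*

$$
|\langle X,ZA\rangle|\le\frac2s\sqrt{(k+1)M}\,\|X\|\,\big(\|DA\|+\|\bar DA\|\big).
$$

## IV. Criteria for MBL

The first criterion is the existence of local integrals of motion [10]. These are conserved operators, each attached to a site $x$, whose tails decay exponentially with constants independent of $N$. They underlie the effective Hamiltonian invoked in Ref. [2].

We allow a much weaker form of locality. Let $W_r$ be the set of sites within distance $r$ of $x$. Let $Q_r$ be the orthogonal projection of $Q$ onto the operators supported in $W_r$. We call $Q$ *$(B,\alpha)$-localized at $x$* if

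$$
\langle Q\rangle=0,\qquad\|Q\|=1,\qquad\|Q-Q_r\|\le Br^{-\alpha}\quad(r=1,2,\dots). \tag{6}
$$

At $p=1/2$, this covers the usual local integrals of motion. At smaller $p$, it also covers operators that are local and conserved only on states of low density.

The second criterion concerns a reservoir attached to the end of the system [11]. The slowest relaxation rate is exponentially small in $N$ in an MBL phase, and is a power of $N$ in a thermal phase. For a waveguide, the natural reservoir is the light entering through the open ends. This criterion assumes nothing about the spatial shape of the slow operators.

## V. Absence of local integrals of motion

Let $\Lambda$ be the distance from $x$ to the nearest open end. It equals $\min(x-1,N-x)$ for the full waveguide and $N-x$ for the half waveguide.

**Theorem 1.** *Consider the Hermitian or the vacuum model, in either geometry. Fix $p\in(0,1)$, $\alpha>1$, $B>0$ and $\eta>0$. There are constants $c>0$ and $\Lambda_0$, depending only on these parameters and on $K$, with the following property. If $\Lambda\ge\Lambda_0$, then with probability at least $1-\eta$, every operator $Q$ that is $(B,\alpha)$-localized at $x$ satisfies*

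$$
\|\mathcal GQ\|\ge c\,\Gamma\sqrt\Lambda. \tag{7}
$$

The operator $Q$ may depend on the disorder in any way. Moving it into the bulk therefore makes it less conserved, contrary to the picture of an increasingly closed system. For $\Lambda$ proportional to $N$, the order in Eq. (7) is optimal, since $\|\mathcal Ge_z^x\|=O(\Gamma\sqrt N)$.

The proof has two parts. Distant atoms force a slow operator to nearly commute with $L_1$ and $L_1^\dagger$. Equation (5) then forces it to be trivial. In this section $D,\bar D,Z$ refer to $g_j=\sin\theta_j$, and $C$ denotes constants depending only on $p,\alpha,B,K$.

### A. Distant atoms as probes

The generator is $\mathcal G=\sum_{jl}\mathcal G_{jl}$, with

$$
\mathcal G_{jl}A=ih_{jl}^*\,\sigma_j^\dagger[\sigma_l,A]+ih_{jl}\,[\sigma_j^\dagger,A]\,\sigma_l. \tag{8}
$$

For the Hermitian model, $h$ is replaced by its real part. We control the tails with the following bound, also proved in Appendix A.

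**Lemma 2.** *Let $A$ be supported in $W_\ell$, with $\ell\ge1$. Let $X$ be supported on a set of $k\ge1$ sites of $W_\ell$. Then $|\langle X,\mathcal GA\rangle|\le C\Gamma k\ell\,\|X\|\|A\|$.*

Set $R=\lfloor\Lambda/2\rfloor$ and $\gamma=\|\mathcal GQ\|/(\Gamma\sqrt\Lambda)$. We probe $Q$ with the sites

$$
I=\{j:R<|j-x|\le2R\},
$$

keeping only $j>x$ for the half waveguide. Take $1\le r\le R$ and a unit operator $X$ supported in $W_r$. The operators $X_j=e_+^jX$, $j\in I$, are orthonormal.

Write $Q-Q_R$ as the sum of $Q_{2\ell}-Q_\ell$ over $\ell=R,2R,4R,\dots$. Each term has norm at most $B\ell^{-\alpha}$. Since $\alpha>1$, Lemma 2 gives

$$
|\langle X_j,\mathcal G(Q-Q_R)\rangle|\le C\Gamma rR^{1-\alpha}.
$$

Bessel's inequality then yields

$$
\Big(\sum_{j\in I}|\langle X_j,\mathcal GQ_R\rangle|^2\Big)^{1/2}\le C\Gamma\sqrt R\,\big(\gamma+rR^{1-\alpha}\big). \tag{9}
$$

The left side can be evaluated exactly. Only the terms of Eq. (8) that place $\sigma_j^\dagger$ on the probe contribute, so

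$$
\langle X_j,\mathcal GQ_R\rangle=i\sum_{l\in W_R}h_{jl}^*\,\langle X,d_lQ_R\rangle. \tag{10}
$$

Define $u=\langle X,DQ_R\rangle$ and $v=\sum_l\cos\theta_l\,\langle X,d_lQ_R\rangle$. The modulus of Eq. (10), in units of $\Gamma$, is as follows.

| Model | Full waveguide | Half waveguide |
|---|---|---|
| Vacuum | $\frac12\lvert v\pm iu\rvert$, one sign for each side | $\lvert u\rvert$ |
| Hermitian | $\frac12\lvert v\sin\theta_j-u\cos\theta_j\rvert$ | $\lvert u\cos\theta_j\rvert$ |

In the vacuum model, the sum of squares over $I$ is at least $R|u|^2/2$. In the Hermitian model we use

$$
\sum_{j\in I}|v\sin\theta_j-u\cos\theta_j|^2\ge\frac12\Big(|I|-\Big|\sum_{j\in I}e^{2i\theta_j}\Big|\Big)\big(|u|^2+|v|^2\big).
$$

By Appendix B, the first bracket on the right exceeds a fixed fraction of $|I|$ with probability $1-O(1/R)$. On this event, Eq. (9) gives in all four cases

$$
|\langle X,DQ_R\rangle|\le C\big(\gamma+rR^{1-\alpha}\big). \tag{11}
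$$

Next we replace $Q_R$ by $Q_r$. By Eq. (3),

$$
\langle X,D(Q_R-Q_r)\rangle=m\sum_{l\in W_R\setminus W_r}g_l\,\langle e_+^lX,Q\rangle.
$$

A shell $\ell<|l-x|\le2\ell$ contains at most $2\ell$ sites. The corresponding operators $e_+^lX$ are orthonormal and orthogonal to $Q_\ell$, so the shell contributes at most $\sqrt{2\ell}\,B\ell^{-\alpha}$. The shells $\ell=r,2r,\dots$ together contribute at most $Cr^{1/2-\alpha}$.

The operator $DQ_r$ is supported in $W_r$, so maximizing over $X$ gives its norm. The same argument with $X_j=e_-^jX$ applies to $\bar D$. We conclude that

$$
\|DQ_r\|+\|\bar DQ_r\|\le CF(r),\qquad F(r)=\gamma+rR^{1-\alpha}+r^{1/2-\alpha}, \tag{12}
$$

for all $1\le r\le R$.

### B. Triviality of operators that commute with the field

Let $\mu(r)$ be the minimum of $|\sum_{j\in W_r}\epsilon_jw_j|$ over nonzero vectors $\epsilon$ with entries in $\{0,\pm1\}$. In particular, $\mu(r)\le w_j\le1$ for $j\in W_r$. By Appendix B, $\mu(r)$ is bounded below with high probability at fixed $r$, uniformly in $N$ and $x$.

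Choose $r_0$ with $Br_0^{-\alpha}\le1/2$, so that $\|Q_{r_0}\|\ge1/2$. Consider two further scales, $r_0\le r_1\le r_2\le R$. Split $Q_{r_1}=Q^{\rm d}+Q^{\rm o}$, where $Q^{\rm d}$ collects the strings made only of $e_0$ and $e_z$.

On the strings of $Q^{\rm o}$, the eigenvalues of $Z$ have modulus at least $\mu(r_1)$. Hence $Y=Z^{-1}Q^{\rm o}$ is supported in $W_{r_1}$ and satisfies

$$
\|Y\|\le\frac{\|Q^{\rm o}\|}{\mu(r_1)},\qquad \|Q^{\rm o}\|^2=\langle Y,ZQ_{r_2}\rangle.
$$

Lemma 1 and Eq. (12) give

$$
\|Q^{\rm o}\|\le C\sqrt{r_1r_2}\,\frac{F(r_2)}{\mu(r_1)}. \tag{13}
$$

On $Q^{\rm d}$, the map $d_j$ replaces a factor $e_z$ at site $j$ by $e_-$. Different strings and different sites give orthogonal images. Since $\langle Q\rangle=0$, it follows that

$$
\|DQ^{\rm d}\|^2\ge\mu(r_0)\,\|(Q^{\rm d})_{r_0}\|^2.
$$

We also have $\|DQ^{\rm d}\|\le\|DQ_{r_1}\|+3r_1\|Q^{\rm o}\|$, because $|W_{r_1}|\le3r_1$. Combining these bounds,

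$$
\frac12\le\|(Q^{\rm d})_{r_0}\|+\|Q^{\rm o}\|\le\frac{C}{\sqrt{\mu(r_0)}}\left[F(r_1)+\frac{r_1^{3/2}r_2^{1/2}}{\mu(r_1)}F(r_2)\right]. \tag{14}
$$

We now fix the constants in the following order, using $\mu_0$ and $\mu_1$ in place of $\mu(r_0)$ and $\mu(r_1)$ in Eq. (14).

1. Choose $\mu_0>0$ such that $\mu(r_0)\ge\mu_0$ with probability at least $1-\eta/3$.
2. Choose $r_1$ so that the term proportional to $r_1^{1/2-\alpha}$ is at most $1/8$.
3. Choose $\mu_1>0$ such that $\mu(r_1)\ge\mu_1$ with probability at least $1-\eta/3$.
4. Choose $r_2$ so that the term proportional to $r_2^{1-\alpha}$ is at most $1/8$.
5. Choose $\Lambda_0$ so that $R\ge r_2$, the terms proportional to $R^{1-\alpha}$ sum to at most $1/8$, and the event used in Eq. (11) has probability at least $1-\eta/3$.

The remaining terms are a constant times $\gamma$, and they must sum to at least $1/8$. Thus $\gamma\ge c$. The three events involve only the phases, so the bound holds for all $Q$ simultaneously. This proves Theorem 1. ∎

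### C. Memory and the light cone

In an MBL phase, local operators retain memory and spread only logarithmically in time. Theorem 1 shows that these two properties are incompatible here, already at fixed times.

Let $\|A\|_\infty\le1$ and fix $T>0$. Suppose that $\|A(t)-A(t)_r\|\le Br^{-\alpha}$ for all $r\ge1$ and $0\le t\le T$, with $B$ and $\alpha>1$ independent of $N$. The time average $\bar A=T^{-1}\int_0^TA(t)\,dt$ obeys the same tail bound, and

$$
\|\mathcal G\bar A\|=\frac{\|A(T)-A\|}{T}\le\frac2T.
$$

If ${\rm Var}\,\bar A\ge a^2>0$, its centered and normalized version is $(B/a,\alpha)$-localized. Equation (7) then gives $2/(aT)\ge c\Gamma\sqrt\Lambda$, which fails for large $\Lambda$. Hence ${\rm Var}\,\bar A\to0$ in probability as $\Lambda\to\infty$. By the Cauchy–Schwarz inequality, the time-averaged connected autocorrelation vanishes as well. A bulk operator either loses its memory or develops long tails.

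## VI. Thermalization in the open system

We now take $\bar n>0$ in Eq. (2) and set

$$
p=\frac{\bar n}{2\bar n+1}.
$$

The state $\varrho_p$ is stationary, because $[H,\varrho_p]=0$ and $L_\nu\varrho_p=\frac{\bar n}{\bar n+1}\varrho_pL_\nu$. As $\bar n$ varies, $p$ covers the interval $(0,1/2)$, which is exactly the range of the proposed MBL phase.

Define

$$
\delta=\min_{j\ne l}|w_j-w_l|,\qquad \kappa=\min_j\kappa_j,\qquad S_j=\sum_{l\ne j}(w_j-w_l)^{-2}.
$$

Let $C_j(t)=\langle e_z^j,e_z^j(t)\rangle$ be the normalized autocorrelation of the population of atom $j$.

**Theorem 2.** *Let $\bar n>0$, and suppose $\delta,\kappa>0$, as holds almost surely. For every operator $A$ and every initial state $\varrho(0)$,*

$$
{\rm Var}\,A(t)\le e^{-2\lambda t}\,{\rm Var}\,A,\qquad \|\varrho(t)-\varrho_p\|_1\le p^{-N/2}e^{-\lambda t},\qquad \lambda=\frac{\kappa\,\bar n\,\Gamma\,\delta^2}{43N^4}. \tag{15}
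$$

*In addition,*

$$
\int_0^\infty|C_j(t)|^2\,dt\le\frac{25NS_j}{\kappa_j\,\bar n\,\Gamma}. \tag{16}
$$

*These bounds remain valid if $H$ is replaced by any Hamiltonian that conserves the excitation number.*

With probability $1-O(1/\ln N)$, both $\delta$ and $\min_jw_j$ exceed $(N\ln N)^{-2}$, as shown in Appendix B. Therefore

$$
\lambda\ge\frac{\bar n\Gamma}{43N^8\ln^4N}\quad\text{(full)},\qquad \lambda\ge\frac{2\bar n\Gamma}{43N^{10}\ln^6N}\quad\text{(half)}. \tag{17}
$$

Every state comes within a fixed trace distance of equilibrium in a time of order $N\ln(1/p)/\lambda$. This time is polynomial in $N$, even if $\bar n$ itself decreases as a power of $N$. The last statement of the theorem also covers added disorder in the resonance frequencies, of any strength.

### A. Relaxation rate

We bound the symmetrized Liouvillian gap, which controls relaxation at all times [12]. For a Lindblad generator with jump operators $c$,

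$$
\mathcal G(A^\dagger A)-(\mathcal GA)^\dagger A-A^\dagger\mathcal GA=\sum_c[c,A]^\dagger[c,A].
$$

Take the expectation in the stationary state, and use $\bar n+1=q/m$ and $\bar n=p/m$. This gives

$$
-\frac{d}{dt}{\rm Var}\,A(t)=\frac\Gamma m\sum_\nu\mathcal E_\nu(A(t)),\qquad \mathcal E_\nu(A)=\|D_\nu A\|^2+\|\bar D_\nu A\|^2. \tag{18}
$$

Fix one channel and drop its index. Since $D$ and $\bar D$ have norm at most $N$, Eq. (5) implies

$$
\|ZA\|\le\frac{\sqrt2\,N}{s}\,\mathcal E(A)^{1/2}.
$$

The map $e^{i\tau Z}$ is unitary, and it imprints a different phase on each atom:

$$
D_\tau=e^{i\tau Z}De^{-i\tau Z}=\sum_jg_je^{-i\tau g_j^2}d_j,\qquad \bar D_\tau=e^{i\tau Z}\bar De^{-i\tau Z}=\sum_jg_je^{i\tau g_j^2}\bar d_j.
$$

We have $\|D_\tau A\|=\|De^{-i\tau Z}A\|\le\|DA\|+N|\tau|\|ZA\|$, and likewise for $\bar D_\tau$. Hence

$$
\big(\|D_\tau A\|^2+\|\bar D_\tau A\|^2\big)^{1/2}\le\Big(1+\frac{2N^2|\tau|}{s}\Big)\mathcal E(A)^{1/2}. \tag{19}
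$$

To separate the atoms, we average over $\tau$ with a band-limited weight, following Ingham [13]. Let $\phi(y)=\sqrt{2/\delta}\cos(\pi y/\delta)$ for $|y|\le\delta/2$, and zero elsewhere. The squared modulus $f(\tau)$ of its unitary Fourier transform is a probability density with

$$
\int\tau^2f\,d\tau=\int(\phi')^2dy=\frac{\pi^2}{\delta^2},\qquad \int e^{iy\tau}f\,d\tau=0\quad\text{for }|y|\ge\delta.
$$

In either channel, $|g_j^2-g_l^2|=|w_j-w_l|\ge\delta$ for $j\neq l$. Averaging the square of Eq. (19) with $f$ therefore removes all cross terms. By Minkowski's inequality,

$$
\sum_jg_j^2\big(\|d_jA\|^2+\|\bar d_jA\|^2\big)\le\Big(1+\frac{2\pi N^2}{s\delta}\Big)^2\mathcal E(A)\le\frac{43N^4}{s^2\delta^2}\,\mathcal E(A).
$$

The last step uses $N\ge2$ and $s\delta\le1$. Summing over channels and applying Eq. (4), we obtain

$$
\sum_\nu\mathcal E_\nu(A)\ge\frac{\kappa s^2\delta^2}{43N^4}\,{\rm Var}\,A. \tag{20}
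$$

Since $s^2/m=4\bar nq\ge2\bar n$, Eqs. (18) and (20) give the variance bound in Eq. (15).

For the trace distance, $\varrho_p\ge p^N$ implies $\|X\|_\infty\le p^{-N/2}\|X\|$. Thus, for $\|A\|_\infty\le1$,

$$
\big|{\rm Tr}[(\varrho(t)-\varrho_p)A]\big|\le\|A(t)-\langle A\rangle\|_\infty\le p^{-N/2}e^{-\lambda t}.
$$

Maximizing over $A$ completes the proof of Eq. (15).

Equation (20) holds for every operator. No conserved quantity of the Hermitian model, whatever its tails, can therefore be exponentially decoupled from the thermal reservoir.

### B. Loss of local memory

Equation (16) gives a shorter time scale for local populations. For one channel, Eq. (3) yields

$$
D^*e_-^j=g_je_z^j+m\sum_{l\ne j}g_l\,e_+^le_-^j.
$$

Each string $e_+^le_-^j$ is an eigenvector of $Z$ with eigenvalue $g_l^2-g_j^2$. Hence

$$
g_je_z^j=D^*e_-^j-mZY,\qquad Y=\sum_{l\ne j}\frac{g_l\,e_+^le_-^j}{g_l^2-g_j^2},\qquad\|Y\|^2\le S_j.
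$$

Lemma 1 with $k=2$ and $M=N$ now gives, for every $A$,

$$
g_j^2\,|\langle e_z^j,A\rangle|^2\le\Big(2+\frac{48m^2NS_j}{s^2}\Big)\mathcal E(A).
$$

Set $A=e_z^j(t)$, sum over channels and integrate over time. By Eq. (18), $\int_0^\infty\sum_\nu\mathcal E_\nu\,dt\le m/\Gamma$. The inequalities $2m\le1/\bar n$, $m^3/s^2\le1/(2\bar n)$ and $S_j\ge1$ then give Eq. (16). The Hamiltonian entered only through the stationarity of $\varrho_p$, so Theorem 2 is proved. ∎

Consider now $\mathcal M(t)=N^{-1}\sum_jC_j(t)$. This is the memory parameter of Ref. [2], averaged over product states drawn from $\varrho_p$, with the excitation number replaced by its mean. For any $\zeta>0$, we claim that

$$
\lim_{N\to\infty}\mathbb E\,\frac1T\int_0^T|\mathcal M(t)|\,dt=0,\qquad T=\frac{N^{3+\zeta}}{\bar n\Gamma}, \tag{21}
$$

where $\mathbb E$ is the disorder average.

Indeed, $|C_j|\le1$. By Eq. (16) and the Cauchy–Schwarz inequality, the time average of $|C_j|$ is at most $5[S_j/(\kappa_jN^{2+\zeta})]^{1/2}$. Appendix B shows that this tends to zero in probability, uniformly in $j$. Equation (21) follows in both geometries.

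### C. Harmonic emitters and the zero-temperature limit

The jump operators in Eq. (2) involve all atoms, so one might suspect that any system would relax quickly. This is not so. For harmonic emitters with the same couplings, the mean amplitudes obey $\dot\beta=-ih\beta$ for every $\bar n$. They therefore retain the exponentially small decay rates found numerically in Refs. [2,3]. The occupations of the localized harmonic modes are also local integrals of motion. Both theorems thus describe an effect of the two-level nonlinearity. Single-particle localization is used only for the comparisons in this subsection, and not in the proofs.

The factor $\bar n$ in the relaxation rate cannot be removed. Prepare one excitation in the longest-lived mode of $h$, with decay rate $\Gamma_{\min}$. On states with at most one excitation, the terms of Eq. (2) proportional to $\bar n$ have trace norm $O(\bar n\Gamma N)$. By Duhamel's formula, the thermal and vacuum evolutions then differ by $O(\bar n\Gamma Nt)$.

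For $\bar nN\ll1$, the equilibrium state is nearly empty. Thermalization consequently takes a time at least of order $(\Gamma_{\min}+\bar n\Gamma N)^{-1}$. Together with Eq. (17), this shows that the worst-case thermalization time is exponentially long only when $\bar n$ is exponentially small.

## VII. Conclusion

We have shown that the disordered waveguide QED spin model does not have an MBL phase in the conventional sense. Below half excitation, it has no quasi-local integrals of motion in the bulk, and its relaxation against thermal light is polynomial. For these two properties, the proposed boundary at density $1/2$ moves to density zero.

The results have definite limits. They concern the Markovian model and broadband noise, and do not treat retardation. Theorem 1 does not exclude conserved operators with tails of order $1/r$ or longer, and it does not establish eigenstate thermalization. Theorem 2 is empty at $\bar n=0$, so the lifetime of a finite-density state radiating into perfect vacuum remains open. Finally, the bounds are asymptotic and we do not expect their exponents to be optimal. They are compatible with the slow dynamics reported for $N\le30$ in Ref. [2], but show that those dynamics cannot be extrapolated to a conventional MBL phase.

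## Appendix A: Operator bounds

*Proof of Lemma 1.* Restrict all maps to the $M$ given sites. By Eq. (3), $d^*$ is the sum of two maps. The first sends $e_0$ to $me_+$ and annihilates the other basis elements. The second is a contraction that annihilates $e_0$ and preserves its orthogonal complement.

The second maps, summed over sites with weights $g_j$, preserve the support of each string. They therefore contribute at most $k\|X\|$ to $\|D^*X\|$.

For the first maps, write $X=\sum_SX_S$ according to exact support. The resulting component with support $S$ is $m\sum_{j\in S}g_je_+^jX_{S\setminus\{j\}}$, and it vanishes unless $|S|\le k+1$. By the Cauchy–Schwarz inequality, the total squared norm is at most

$$
(k+1)\sum_S\sum_{j\in S}\|X_{S\setminus\{j\}}\|^2\le(k+1)M\|X\|^2.
$$

Since $k\le M$, we obtain $\|D^*X\|\le2\sqrt{(k+1)M}\,\|X\|$. The same bound holds for $\bar D^*$. The lemma follows from

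$$
s\langle X,ZA\rangle=\langle\bar D^*X,DA\rangle-\langle D^*X,\bar DA\rangle.\qquad∎
$$

*Proof of Lemma 2.* Each $\mathcal G_{jl}$ acts on at most two tensor factors and has norm at most $C\Gamma$. We use one observation from Eq. (8). If $j\ne l$ and $A'$ is trivial on one of these two sites, then $\mathcal G_{jl}A'$ either vanishes or carries a factor $\sigma$ or $\sigma^\dagger$ on that site.

Terms with both indices outside $W_\ell$ annihilate $A$. Terms with exactly one index outside are orthogonal to $X$, by the observation. Inside $W_\ell$, at most $(2k+1)(2\ell+1)$ terms have $j=l$ or an index in the support of $X$. These contribute at most $C\Gamma k\ell\|X\|\|A\|$.

For every remaining term, $\mathcal G_{jl}^*X=X\otimes\mathcal G_{jl}^*1$. The observation shows that $\mathcal G_{jl}^*1$ is orthogonal to all operators that are trivial on $j$ or on $l$. Its strings thus have support exactly $\{j,l\}$, and different unordered pairs give orthogonal vectors. Their sum has norm at most $C\Gamma\ell\|X\|$. ∎

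## Appendix B: Disorder estimates

The density of $w_j$ is at most $K/\sqrt{w(1-w)}$. Any interval of length $y$ therefore has probability at most $\pi K\sqrt y$. Conditioning on all but one variable and taking a union bound gives

$$
\mathbb P[\mu(r)\le y]\le3^{2r+1}\pi K\sqrt{2y},\qquad \mathbb P\big[\min_jw_j\le y\big]\le N\pi K\sqrt y.
$$

Next, $w_j-w_l=\sin(\theta_j-\theta_l)\sin(\theta_j+\theta_l)$. For phases uniform modulo $\pi$, the sum and difference are independent and uniform modulo $\pi$. Since $|\sin\theta|\ge\frac2\pi\,{\rm dist}(\theta,\pi\mathbb Z)$, the quantity $|w_j-w_l|$ is then bounded below by a product of two independent uniform variables on $[0,1]$.

Our joint density is at most $(\pi K)^2$ times the uniform one. For $0<y\le1$ and $0<b<1/2$, this gives

$$
\mathbb P\big[|w_j-w_l|\le y\big]\le(\pi K)^2\,y\Big(1+\ln\frac1y\Big),\qquad \mathbb E\,|w_j-w_l|^{-2b}\le\frac{(\pi K)^2}{(1-2b)^2}.
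$$

A union bound with $y=(N\ln N)^{-2}$ gives the estimates used in Eq. (17).

Subadditivity of the $b$-th power gives $\mathbb E\,S_j^b=O(N)$. Markov's inequality then yields

$$
\mathbb P\big[S_j>N^{2+\zeta/2}\big]=O\big(N^{1-b(2+\zeta/2)}\big),
$$

which vanishes for $b$ close enough to $1/2$. Also $\mathbb P[\kappa_j<N^{-\zeta/4}]\to0$. Both limits are uniform in $j$, as required for Eq. (21).

Finally, for any fixed angle, $2\theta_j$ lies within $1/(2K)$ of that angle modulo $2\pi$ with probability at most $1/2$. Hence

$$
|\mathbb E\,e^{2i\theta_j}|\le1-2c_K,\qquad c_K=\frac14\Big(1-\cos\frac1{2K}\Big)>0.
$$

By independence and Chebyshev's inequality, $|\sum_{j\in I}e^{2i\theta_j}|\le(1-c_K)|I|$ with probability $1-O(1/|I|)$. This is the event used in Eq. (11).

## References

[1] A. S. Sheremet, M. I. Petrov, I. V. Iorsh, A. V. Poshakinskiy and A. N. Poddubny, Rev. Mod. Phys. **95**, 015002 (2023).

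[2] N. Fayard, L. Henriet, A. Asenjo-Garcia and D. E. Chang, *Many-body localization in waveguide QED*, Phys. Rev. Research **3**, 033233 (2021), arXiv:2101.01645.

[3] G. Tian and X.-Y. Lü, *Disorder-induced exponential scaling of subradiant decay rates*, arXiv:2604.03576.

[4] R. Nandkishore, arXiv:1408.6235; I. V. Gornyi, A. D. Mirlin, M. Müller and D. G. Polyakov, *Absence of many-body localization in a continuum*, arXiv:1611.05895.

[5] J. T. Lee, S. Cardenas-Lopez, S. J. Masson, R. Trivedi and A. Asenjo-Garcia, *Exact many-body quantum dynamics in one-dimensional baths via collective spins*, arXiv:2505.00588.

[6] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).

[7] A. C. Potter and R. Vasseur, Phys. Rev. B **94**, 224206 (2016).

[8] N. Shiraishi, Europhys. Lett. **128**, 17002 (2019).

[9] K. Lalumière *et al.*, Phys. Rev. A **88**, 043806 (2013).

[10] M. Serbyn, Z. Papić and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

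[11] A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz and D. A. Huse, arXiv:2107.05642; D. Sels, arXiv:2108.10796.

[12] T. Mori and T. Shirai, *Symmetrized Liouvillian gap in Markovian open quantum systems*, arXiv:2212.06317.

[13] A. E. Ingham, Math. Z. **41**, 367 (1936).
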